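\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\CF}{\mathit{CF}^-}
\newcommand{\HF}{\mathit{HF}^-}
\newcommand{\HFI}{\mathit{HFI}^-}
\newcommand{\CFL}{\mathit{CFL}}
\newcommand{\CL}{\mathit{CL}}
\newcommand{\dl}{\underline d}
\newcommand{\du}{\bar d}
\newcommand{\hh}{\hat h}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\spinc}{\operatorname{spin}^c}

\begin{document}

\title{Involutive Heegaard Floer homology and plumbings with several bad vertices}
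\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every negative definite plumbing tree, we show that the conjugation involution on the Heegaard Floer complex is the reflection of the lattice complex plus local correction terms, and we prove a parity formula for the first of these terms. This determines the involutive Heegaard Floer homology of all such plumbings with at most three bad vertices. With two bad vertices the reflection needs no correction. With three, it can fail to give the involution even on homology.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a rational homology sphere with a self-conjugate $\spinc$ structure $\s$. Hendricks and Manolescu \cite{HM} equipped the complex $\CF(Y,\s)$, taken over $\F=\Z/2$, with a homotopy involution $\iota$. The mapping cone of $Q(1+\iota)$ computes the involutive Heegaard Floer homology $\HFI(Y,\s)$, from which one extracts the correction terms $\dl$ and $\du$.

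Dai and Manolescu \cite{DM} determined the pair $(\CF,\iota)$ for plumbings along almost-rational (AR) graphs, that is, graphs with one bad vertex. There $\iota$ is the reflection of the graded root. Johnson \cite{Joh} treated semidefinite graphs with one bad vertex, and Dai, Sasahira and Stoffregen \cite{DSS} found the $\operatorname{Pin}(2)$-equivariant Floer spectra of AR manifolds. Further computations are available for connected sums \cite{HMZ,DS} and for surgeries on knots \cite{Zsum,HHSZ}. The argument of \cite{DM} relies on $\HF$ being generated by the images of cobordism maps from $S^3$, and this already fails with two bad vertices.

Without the involution, lattice homology is known to compute $\HF$. This was shown by Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} for two bad vertices, and by Zemke \cite{Zlat} in general. Zemke asked for an involutive version of his theorem \cite[Section 1.3]{Zlat}. He noted that the lattice reflection is not expected to be the correct chain map in general, and suggested that it might still be correct on homology. In this paper we answer his question for negative definite graphs with at most three bad vertices, and give a partial answer for all negative definite graphs.

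Let $G$ be a negative definite tree with vertex set $V$, let $Y=Y(G)$, and let $\omega\in\{0,1\}^V$ be the Wu vector of $\s$. The characteristic vectors representing $\s$ are the vectors $2x$ with $x\in X=\omega/2+\Z^V$. Put
\[
\hh(x)=\tfrac12\bigl(x^2-\omega^2/4\bigr)\in\Z,\qquad \bar\mu=\bar\mu(Y,\s)=-\tfrac18\bigl(|V|+\omega^2\bigr).
\]
Fix a nonempty set $\cB\subseteq V$ of \emph{bad vertices}, meaning that $G$ becomes rational once their decorations are sufficiently decreased, and let $\nu=|\cB|$. Let $\bar X\subset\R^{\cB}$ be the projection of $X$, and let $h\colon\bar X\to\Z$ be the maximum of $\hh$ over each fiber. Denote by $S_n$ the union of the unit cubes on whose vertices $h\geq n$, and by $P_n$ the union of those on whose vertices $h=n$. We call $P=\bigsqcup_nP_n$ the \emph{plateau}. All these sets are understood to be intersected with a large symmetric box; see Section~\ref{sec:lattice}.

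The lattice complex is $\CL=\bigoplus_n C_*(S_n;\F)$, where $U$ acts by the inclusions $S_n\subseteq S_{n-1}$ and $C_q(S_n)$ lies in degree $2n+q-2\bar\mu-2$. It is freely generated over $\F[U]$ by the cubes, and it carries the reflection $J$ induced by $x\mapsto-x$. A degree-preserving chain map is called \emph{local} if it has the form $J+\Delta$, where $\Delta$ sends each cube $\Box$ to a combination of proper faces of $-\Box$. For degree reasons these faces have even codimension. A local map has a class $\theta\in H^1(P;\F)$: if a cycle $\gamma$ in $P$ bounds a $2$-chain $D$ in the box, then $\theta(\gamma)$ is the number of vertices in $\Delta(D)$, counted at $U=1$.

\begin{theorem}\label{thm:local}
For any $G$, $\cB$ and $\s$ as above, there is a local map $\iota_G$ on $\CL$ with the following properties.
\begin{enumerate}
\item[(a)] The pairs $(\CF(Y,\s),\iota)$ and $(\CL,\iota_G)$ are equivalent.
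\item[(b)] For every $1$-chain $\lambda$ in $P_n$ whose boundary has the form $\sum_{i=1}^p(x_i+Jx_i)$, the class $\theta$ of $\iota_G$ satisfies
\begin{equation}\label{eq:parity}
\theta(\lambda+J\lambda)=np\pmod 2.
\end{equation}
\end{enumerate}
\end{theorem}

Thus a symmetric loop in the plateau at an odd level forces a correction to $J$. For $\nu\leq3$ this accounts for the whole correction.

\begin{theorem}\label{thm:main}
Let $Y$, $\s$ and $\nu$ be as above.
\begin{enumerate}
\item[(a)] If $\nu\leq2$, then $(\CF(Y,\s),\iota)$ is equivalent to $(\CL,J)$.
\item[(b)] If $\nu=3$, then every class $\theta\in H^1(P;\F)$ is the class of a local map $\iota_\theta$. For any $\theta$ satisfying \eqref{eq:parity}, and any such map, $(\CF(Y,\s),\iota)$ is equivalent to $(\CL,\iota_\theta)$.
\end{enumerate}
\end{theorem}

Solving \eqref{eq:parity} and constructing $\iota_\theta$ are finite problems in linear algebra. Hence $\HFI(Y,\s)$ can be computed from $G$ whenever $\nu\le3$, in particular whenever $G$ has at most three nodes. The case $\nu=1$ recovers the main theorem of \cite{DM}. For the correction terms we obtain the following.

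\begin{theorem}\label{thm:ds}
Let $n_0$ be the largest $n$ such that $S_n$ has a $J$-invariant component. For any $\nu$,
\[
2n_0\ \leq\ \dl(Y,\s)+2\bar\mu\ \leq\ 2n_0+2\lfloor(\nu-1)/2\rfloor .
\]
If $\nu\leq3$, then
\[
\du(Y,\s)=d(Y,\s),\qquad \dl(Y,\s)=-2\bar\mu+2n_0+2\epsilon,
\]
where $\epsilon=1$ if $\nu=3$, $n_0$ is odd and $S_{n_0}$ separates the origin from infinity, and $\epsilon=0$ otherwise.
\end{theorem}

For AR graphs $n_0=0$, and this is \cite[Theorem 1.2]{DM}. The next result shows that the bound $\nu\le2$ in Theorem~\ref{thm:main}(a) is sharp, and that the suggestion of \cite{Zlat} does not hold.

\begin{theorem}\label{thm:example}
The homology sphere $Y=S^3_{-1}(T_{2,3}\#T_{2,3}\#T_{2,3})$ bounds a negative definite plumbing with three bad vertices. It has $\dl(Y)=-2$, whereas the pair $(\CL,J)$ has $\dl=-4$. No graded isomorphism of $\F[U]$-modules between $\HF(Y)$ and lattice homology takes $\iota_*$ to $J_*$.
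\end{theorem}

The value of $\dl(Y)$ is also accessible through \cite{Zsum,HHSZ}; the point is its comparison with $J$. For $\nu\geq4$ we do not determine $\Delta$. The terms of codimension four or more are left open, and we do not show that \eqref{eq:parity} determines the term of codimension two.

The proofs do not use an involutive link surgery formula. We add many meridians to $Y$. By the non-equivariant theorem of Borodzik, Liu and Zemke \cite{BLZ}, their Alexander filtrations cut out the individual cubes of the lattice. Conjugation respects these filtrations, and this gives locality. Formula \eqref{eq:parity} comes from Sarkar's formula for the square of conjugation on link Floer homology \cite{Sar,Zquasi}.

\medskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:background} collects what we need about lattice complexes and link Floer homology. The two parts of Theorem~\ref{thm:local} are proved in Sections~\ref{sec:local} and~\ref{sec:parity}. Section~\ref{sec:three} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:app} those of Theorems~\ref{thm:ds} and~\ref{thm:example}.

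\section{Background}\label{sec:background}

\subsection{Involutive Heegaard Floer homology}
Two pairs $(C,\iota)$ and $(C',\iota')$ are \emph{equivalent} if a graded homotopy equivalence over $\F[U]$ intertwines $\iota$ and $\iota'$ up to homotopy. Equivalent pairs have isomorphic involutive homology; see \cite[Section 2.1]{DM}. The number $\dl-2$ is the largest degree of a class in $\HF$ that is fixed by $\iota_*$ and is not $U$-torsion. The number $\du-2$ is the largest degree of a non-torsion class in $\HFI$ having a $U$-power multiple in the image of $Q$. One has $\dl\leq d\leq\du$ \cite{HM}.

From now on we suppress the grading shift by $-2\bar\mu-2$, so that a lattice point of weight $n$ has degree $2n$. Homology always has coefficients in $\F$.

\subsection{Plumbing graphs and lattice homology}\label{sec:lattice}
Write $m_v=v\cdot v$, and $x_v$ for the coordinates of $x$. Since $\omega$ is characteristic, each vertex in its support has an even number of neighbors in its support. As $G$ is a tree, the support contains no two adjacent vertices. Hence $\hh$ vanishes on the \emph{central cube} of $X$, whose vertices are given by $|x_v|=\omega_v/2$.

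The off-diagonal entries of the intersection form are nonnegative, so $\hh$ is supermodular. Maximizing over fibers gives
\begin{equation}\label{eq:super}
h(x\vee y)+h(x\wedge y)\geq h(x)+h(y),
\end{equation}
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

Let $R$ be a union of cubes, and let $g$ be a function on its vertices with integer differences. Let $g(\Box)$ be the minimum of $g$ on $\Box$. The complex $\CL(R;g)$ is freely generated over $\F[U]$ by the cubes of $R$, with $\Box$ in degree $2g(\Box)+\dim\Box$ and
\[
\partial\Box=\sum_{\Box'\text{ a facet of }\Box}U^{g(\Box')-g(\Box)}\,\Box'.
\]
It is the direct sum of the chain complexes of the superlevel sets $\bigcup\{\Box:g(\Box)\geq n\}$.

Suppose that $R$ is a box, and that $g$ does not decrease when one steps inward from any lattice point of a given facet of $R$. Then the layer along that facet can be deleted without changing the homology, because the quotient complex is the cone of an isomorphism. We refer to this as \emph{shrinking}.

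For $b\in X$ with all $b_v\geq1$, we call the box $B=\{|x_v|\leq b_v\}$ \emph{large} if $b\cdot v\leq m_v/2$ for all $v$. Large boxes exhaust $X$: take $b=\omega/2+tz$ with $t\gg0$, where $z$ is a positive integer vector with $z\cdot v<0$ for all $v$. Let $\st(B)$ be the largest change of $\hh$ along an edge of $B$. The following is the usual argument with computation sequences; compare \cite{N08}.

\begin{lemma}\label{lem:shrink}
Let $B=\prod B_v$ be large.
\begin{enumerate}
\item[(a)] Let $R=\prod R_v\subseteq B$ be a box, and let $\psi=\sum\psi_v(x_v)$ have integer differences. Suppose that each $\psi_v$ is nonincreasing as $x_v$ moves away from $R_v$, and drops by at least $\st(B)$ at each such step if $R_v\neq B_v$. Then the inclusion $\CL(R;\hh+\psi)\to\CL(X;\hh+\psi)$ is a quasi-isomorphism.
\item[(b)] If a fiber of $X\to\bar X$ meets $B$, then $\hh$ attains its maximum on that fiber in $B$.
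\end{enumerate}
\end{lemma}

\begin{proof}
Let $b'\geq b$ with $b'\neq b$. Since $(b'-b)^2<0$, there is a vertex $v$ with $b'_v>b_v$ and $(b'-b)\cdot v<0$. On the facet $x_v=b'_v$ of the box defined by $b'$, we have
\[
\hh(x-v)-\hh(x)=-x\cdot v+m_v/2\geq-b'\cdot v+m_v/2>0,
\]
and likewise on the opposite facet. So every bigger symmetric box shrinks to $B$, using only directions in which it differs from $B$. This proves (b). These steps remain valid for $\hh+\psi$, and the hypothesis on $\psi$ then lets us shrink $B$ to $R$. Passing to the limit over $b'$ gives (a).
\end{proof}

Fix a large box $B$ with projection $\bar B\subset\R^\cB$, and set $\CL=\CL(\bar B;h)$. For a cube $\Box=\prod_{v\in\cB}[\Box_v^-,\Box_v^+]$ in $\bar B$, let $B(\Box)$ be its preimage in $B$, and write $\CL(\Box)=\CL(\Box;h)$. Part (b) of the next lemma is a form of the reduction theorem of L\'aszl\'o and N\'emethi \cite{LN}.

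\begin{lemma}\label{lem:reduce}
Let $\Box$ be a cube of $\bar B$.
\begin{enumerate}
\item[(a)] If $\ell=\sum_{v\in\cB}\ell_vx_v$ with $\ell_v\in\Z$, then every nonempty superlevel set of $\hh+\ell$ in $B(\Box)$ is acyclic.
\item[(b)] The projections $\CL(B(\Box);\hh)\to\CL(\Box)$ and $\CL(B;\hh)\to\CL$ are quasi-isomorphisms. In particular, $S_n\cap\Box$ is empty or acyclic.
\item[(c)] The function $h$ vanishes on the central cube $\Box_0$ of $\bar X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $\psi_v=\ell_vx_v-M(x_v-\Box_v^-)(x_v-\Box_v^+)$ for $v\in\cB$, with $M\gg0$. By Lemma~\ref{lem:shrink}, we have $\CL(B(\Box);\hh+\ell)\simeq\CL(X;\hh+\psi)$. Up to a constant, $\hh+\psi$ is the weight function of a characteristic vector for the graph obtained by lowering the bad decorations by $2M$. That graph is rational. For a rational graph and any characteristic vector, all nonempty superlevel sets are acyclic; see \cite[Theorem 6.3]{N05} and \cite[Section 4.1]{N08}.

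For (b), fix $n$. Let $F(\Box)$ be the union of the cubes $\Box'$ in the fiber directions with $\Box\times\Box'\subseteq B$ and $\hh(\Box\times\Box')\geq n$. It is empty unless $\Box\subseteq S_n$. We show by induction on $q=\dim\Box$ that it is acyclic when $\Box\subseteq S_n$. The case $q=0$ is (a). For $q>0$, the part of the superlevel set lying over $\partial\Box$ has the homology of $S^{q-1}$ by induction, and the part lying over $\Box$ is acyclic by (a). Their relative homology is $H_{*-q}(F(\Box))$, which proves the claim. Filtering by skeleta now gives (b).

For (c), we have $h\geq0$ on $\Box_0$, because $\hh$ vanishes on the central cube of $X$. A nonempty superlevel set in $B(\Box_0)$ is symmetric and has odd Euler characteristic. It therefore contains a $J$-invariant cell, which must be the central cube of $X$. Hence $h\leq0$ on $\Box_0$.
\end{proof}

A system of \emph{carriers} in an $\F[U]$-complex $A$ assigns a subcomplex $A(\Box)$ to each cube of $\bar B$, compatibly with inclusions. A map $\CL\to A$ is \emph{carried} if it sends each $\Box$ into $A(\Box)$.

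\begin{lemma}\label{lem:lift}
Let $p\colon A\to A'$ be a chain map restricting to quasi-isomorphisms $A(\Box)\to A'(\Box)$. For every carried chain map $\phi'\colon\CL\to A'$, there is a carried chain map $\phi\colon\CL\to A$ with $p\phi\simeq\phi'$ through a carried homotopy.
\end{lemma}

\begin{proof}
Define $\phi$ and the homotopy by induction on $\dim\Box$. The obstruction at $\Box$ is a cycle in the cone of $A(\Box)\to A'(\Box)$, which is acyclic.
\end{proof}

\subsection{Link Floer homology}
Let $L=\bigcup K_j$ be an oriented link in $Y$, with basepoints $w_j,z_j\in K_j$, and let $w_0$ be a basepoint off $L$. The complex $\CFL(Y,L,\mathfrak t)$ is free over $\cR=\F[U,W_j,Z_j]$. It has a Maslov grading $\gr_w$, and Alexander gradings $A_j$ in which $W_j$ and $Z_j$ have degrees $-1$ and $1$. To match the references, we regard $w_0$ as a small doubly based unknot $O$. We restrict to Alexander grading zero for $O$, put $U=W_OZ_O$, and follow every conjugation by a half twist of $O$. Setting $Z_j=1$ or $W_j=1$ deletes $K_j$ and leaves a free basepoint.

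We use the following facts.
\begin{enumerate}
\item[(F1)] Diffeomorphisms act on $\CFL$, and up to $\cR$-linear homotopy the action depends only on the isotopy class \cite{JTZ,Ztqft}. Conjugation is a map $\eta$ to the complex in which the $w$ and $z$ basepoints have exchanged roles, in the $\spinc$ structure $\bar{\mathfrak t}+\PD[L]$. It negates the Alexander gradings, commutes with diffeomorphisms, and squares to the identity \cite{HM,Zsum}.
\item[(F2)] A full twist along $K_j$ acts by $1+\Phi_j\Psi_j$, where $\Phi_j$ and $\Psi_j$ are the derivatives of the matrix of $\partial$ with respect to $W_j$ and $Z_j$ \cite{Sar,Zquasi}.
\item[(F3)] Adding a free basepoint replaces $\CF$ by the cone of $U+U'$ on $\CF[U']$. The inclusion of $\CF$, called free stabilization, is a quasi-isomorphism over $\F[U]$. Up to homotopy, these maps commute with one another, with diffeomorphisms, and with conjugation \cite{Zgraph,HMZ}. We normalize $\gr_w$ so that they have degree zero.
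\item[(F4)] A cobordism $M$ with a decorated surface $\Sigma$ and a $\spinc$ structure $\mathfrak u$ induces a map $F_{M,\Sigma,\mathfrak u}$, which is invariant under diffeomorphisms \cite{Ztqft}. Conjugation intertwines it with the map for the opposite decoration and for $\bar{\mathfrak u}+\PD[\Sigma]$; see \cite[Theorem 1.3]{Zsum}, whose proof is the same for any coloring of the basepoints. We only need surfaces made of product annuli and of disks with one dividing arc. For these, setting all $Z_j=1$ turns the map into the Ozsv\'ath-Szab\'o cobordism map composed with free stabilizations \cite{Ztqft}. By \cite{Zgr}, it shifts $\gr_w$ by $(c_1(\mathfrak u)^2-2\chi(M)-3\sigma(M))/4$, and it preserves the Alexander gradings if $c_1(\mathfrak u)=\PD[\Sigma]$ rationally.
\end{enumerate}

Now let each $K_j$ be a meridian of a vertex $v(j)$ of $G$, that is, the boundary of a fiber disk. Assume that every vertex has an even number of meridians. Let $D=\sum_jv(j)^*$ be the sum of the dual vectors, and let $\mathfrak t$ be represented by the vectors $2x+D$ with $x\in X$. Then $\bar{\mathfrak t}+\PD[L]=\mathfrak t$.

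The \emph{link lattice complex} is the $\cR$-module whose part in Alexander grading $s$ is
\[
\CL\Bigl(X;\ \hh-\tfrac12\sum_j|s_j-x_{v(j)}|\Bigr).
\]
The variables send each cube to a $U$-power multiple of itself, and $W_jZ_j=U$. The generator $x$ in Alexander grading $s_j=x_{v(j)}$ has $\gr_w=((2x+D)^2+|V|)/4-2$.

\begin{theorem}[Borodzik-Liu-Zemke {\cite[Theorem 1.1]{BLZ}}]\label{thm:BLZ}
There is a grading-preserving $\cR$-linear quasi-isomorphism $\Theta$ from $\CFL(Y,L,\mathfrak t)$ to the link lattice complex.
\end{theorem}

In \cite{BLZ} this is stated as an $A_\infty$-equivalence of completed modules. It can be made strict because $\CFL$ is free. The completion plays no role, since $G$ is negative definite and so each multi-degree is finite-dimensional. Our version with $w_0$ follows by adding one more meridian and setting its variable $Z$ equal to $1$.

Fix an Alexander grading $s$, and let $\cC^\infty$ be the part of $\CFL$ in this grading after all the variables are inverted. For $a_j,b_j\in\Z\cup\{\infty\}$, let $\cC(a,b)\subset\cC^\infty$ be spanned by the monomial multiples of generators in which $U$, $W_j$, $Z_j$ have exponents at least $0$, $-a_j$, $-b_j$, respectively. For finite $a$ and $b$, this is a monomial multiple of one Alexander grading of $\CFL$. Hence $\Theta$ identifies $H_*(\cC^\infty)$ with $\F[U,U^{-1}]$, and restricts to quasi-isomorphisms
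\begin{equation}\label{eq:carriers}
\cC(a,b)\longrightarrow\CL\Bigl(X;\ \hh+\sum_j\min\Bigl\{a_j+\frac{x_{v(j)}-s_j}2,\ b_j-\frac{x_{v(j)}-s_j}2\Bigr\}\Bigr),
\end{equation}
up to a grading shift independent of $(a,b)$.

\section{The involution on the lattice complex}\label{sec:local}

Let $r\geq\st(B)$ be an integer; in Section~\ref{sec:parity} we will need it to be larger. At each bad vertex take $r$ pairs of meridians $(K_i,K_{i'})$, and let $L$ be their union. Each pair lies in its own solid torus $D^2\times S^1$, fibered by meridians and disjoint from $w_0$. Place $w_i$ and $z_{i'}$ on one disk $D^2\times\{\mathrm{pt}\}$, and place $z_i$ and $w_{i'}$ on another.

Let $\varphi$ be the diffeomorphism given on each solid torus by a half twist of $D^2$ exchanging $K_i$ with $K_{i'}$. It exchanges the $w$ and $z$ basepoints, so
\[
f=\varphi_*\circ\eta
\]
is a homotopy equivalence from $\CFL(Y,L,\mathfrak t)$ to itself. It commutes with $U$, and it interchanges $W_i$ with $Z_{i'}$, $Z_i$ with $W_{i'}$, and $A_i$ with $-A_{i'}$. We work in the Alexander grading $s_i=-s_{i'}=\omega_v/2$, where $v=v(i)$. This grading is preserved by $f$.

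Let $C=\cC(a,b)$ with $a_i=b_{i'}=0$ and $b_i=a_{i'}=\infty$. For a cube $\Box$ of $\bar B$, define $C(\Box)\subseteq C$ by taking instead
\[
b_i=\Box_v^+-\omega_v/2,\qquad a_{i'}=-\Box_v^--\omega_v/2.
\]
These are carriers, and $f$ restricts to homotopy equivalences $C(\Box)\to C(-\Box)$. In \eqref{eq:carriers}, the pair $(i,i')$ contributes $-\omega_v/2-\dist(x_v,[\Box_v^-,\Box_v^+])$. We absorb the constants into the grading. Then $\Theta$ gives quasi-isomorphisms
\begin{equation}\label{eq:Cbox}
C\to\CL(X;\hh),\qquad C(\Box)\to\CL\bigl(X;\hh-r\dist(\cdot,\Box)\bigr),
\end{equation}
where $\dist$ denotes the $\ell^1$-distance in the bad coordinates.

\begin{lemma}\label{lem:iota}
The pair $(C,f)$ is equivalent to $(\CF(Y,\s),\iota)$.
\end{lemma}

\begin{proof}
Setting $Z_i=W_{i'}=1$ identifies $C$ with the Floer complex of $Y$ with basepoints $w_0$, $w_i$ and $z_{i'}$. Half of the meridians at each vertex contribute a $z$ basepoint, so the $\spinc$ structure is represented by $2x+D-D=2x$. It is therefore $\s$. Under this identification, $f$ is conjugation followed by $\varphi_*$.

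Let $S\colon\CF(Y,\s)\to C$ be the composite of the free stabilizations. By (F3), it is a quasi-isomorphism of free $\F[U]$-complexes, and $fS\simeq S\varphi_*\iota$. Since $\varphi$ is isotopic to the identity relative to $w_0$, we get $fS\simeq S\iota$. The absolute gradings agree because Theorem~\ref{thm:BLZ} for the empty link puts the top of the tower in the same degree on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(a)]
Consider the maps
\[
\CL(\Box)\longleftarrow\CL(B(\Box);\hh)\longrightarrow\CL\bigl(X;\hh-r\dist(\cdot,\Box)\bigr)\longleftarrow C(\Box).
\]
They are the restrictions of maps $\CL\leftarrow\CL(B;\hh)\to\CL(X;\hh)\leftarrow C$. All of these are quasi-isomorphisms, by Lemmas~\ref{lem:shrink} and~\ref{lem:reduce} and by \eqref{eq:Cbox}. Applying Lemma~\ref{lem:lift} twice gives a homotopy equivalence
\[
\Xi\colon\CL\to C
\]
that restricts to quasi-isomorphisms $\CL(\Box)\to C(\Box)$.

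Apply Lemma~\ref{lem:lift} once more, to $p=\Xi$ and $\phi'=f\Xi$, with the carriers $\CL(-\Box)$ and $C(-\Box)$. We obtain a chain map $\iota_G$ with $\iota_G(\Box)\in\CL(-\Box)$, together with a homotopy $\Xi\iota_G\simeq f\Xi$ that sends $\Box$ into $C(-\Box)$. By Lemma~\ref{lem:iota}, the pair $(\CL,\iota_G)$ is equivalent to $(\CF(Y,\s),\iota)$.

It remains to check that $-\Box$ appears in $\iota_G(\Box)$. For a vertex this holds because $\iota_G$ is a quasi-isomorphism on each carrier. For other cubes it follows by induction, by comparing the terms of top dimension in $\partial\iota_G(\Box)=\iota_G(\partial\Box)$.
\end{proof}

For any local map $J+\Delta$ and any square $\Box$, let $\kappa(\Box)$ be the number of vertices in $\Delta(\Box)$, modulo $2$. These vertices have weight greater than $h(\Box)$, so $\kappa$ vanishes on $P$. The chain map equation on $3$-cubes shows that $\kappa$ is a cocycle. The class $\theta$ of the introduction corresponds to $[\kappa]$ under the isomorphism $H^2(\bar B,P)\cong H^1(P)$.

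\section{The parity formula}\label{sec:parity}

In this section we prove Theorem~\ref{thm:local}(b). The idea is to enlarge the plateau until $\lambda$ can be closed up to a cycle $\gamma'$ with $\gamma'+J\gamma'=\lambda+J\lambda$. The value $\theta(\lambda+J\lambda)$ is then computed by the square of conjugation, which is known. The integer $n$ is fixed throughout.

\subsection{Tight graphs}
Let $E^\infty$ be a complex whose homology is $\F$ in even degrees and zero in odd degrees. Call a subcomplex $E$ \emph{tight} if $H_{2n}(E)\to H_{2n}(E^\infty)$ is an isomorphism and $H_{2n+1}(E)=H_{2n+2}(E)=0$. A \emph{tight graph} is a graph $\Gamma$ with a tight subcomplex $E_p$ at each vertex $p$, such that the subcomplexes at the two ends of each edge $e$ are nested. Let $E_e$ be the smaller of the two.

Form the complex $\bigoplus_eE_e\oplus\bigoplus_pE_p\oplus E^\infty$, with the first two summands raised in degree by $2$ and $1$, and with differential
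\[
d(\xi_e,\beta_p,\zeta)=\Bigl(\partial\xi_e,\ \ \partial\beta_p+\sum_{e\ni p}\xi_e,\ \ \partial\zeta+\sum_p\beta_p\Bigr).
\]
Let $\widehat H(\Gamma)$ be its homology in degree $2n+2$. The three-step filtration gives an exact sequence
\begin{equation}\label{eq:ext}
0\to H_{2n+2}(E^\infty)=\F\to\widehat H(\Gamma)\to H_1(\Gamma)\to0.
\end{equation}
This sequence is natural for quasi-isomorphisms of the ambient complexes that respect the subcomplexes. The induced maps are unchanged by homotopies that respect the subcomplexes.

Suppose that $J$ is an involution of $\Gamma$, and that $f$ is a quasi-isomorphism of $E^\infty$ with $f(E_p)\subseteq E_{Jp}$. For a $J$-invariant cycle $\gamma$, set
\[
c_f(\gamma)=\hat\gamma+f\hat\gamma\in\F,
\]
where $\hat\gamma\in\widehat H(\Gamma)$ is either lift of $\gamma$. If $\gamma=\gamma'+J\gamma'$ for a cycle $\gamma'$, we may take $\hat\gamma=\hat\gamma'+f\hat\gamma'$, and then
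\begin{equation}\label{eq:square}
c_f(\gamma)=\hat\gamma'+f^2\hat\gamma'.
\end{equation}

Let $\Gamma$ be the barycentric subdivision of the $1$-skeleton of $P_n$. Its vertices are the vertices and edges $\Box$ of $P_n$. It is a tight graph for the subcomplexes $\CL(\Box)\subset U^{-1}\CL$, and also for the subcomplexes $C(\Box)\subset\cC^\infty$.

\begin{lemma}\label{lem:ctheta}
For every $J$-invariant cycle $\gamma$ in $\Gamma$, we have $\theta(\gamma)=c_f(\gamma)$.
\end{lemma}

\begin{proof}
The map $\Xi$ and the carried homotopy $\Xi\iota_G\simeq f\Xi$ show that $c_f=c_{\iota_G}$. In the lattice complex, a lift of $\gamma$ is given as follows. To each half-edge of $\gamma$ assign its lattice point, to the midpoint of each edge of $\gamma$ assign that edge, and take $\zeta=D$ with $\partial D=\gamma$. The map $\iota_G$ equals $J$ on vertices and edges. So it changes this lift by $(0,0,D+JD+\Delta D)$. The $2$-cycle $D+JD$ is a boundary, and $\Delta D$ represents $\kappa(D)=\theta(\gamma)$.
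\end{proof}

\subsection{Enlarging the plumbing}
Form a tree $G'$ by attaching to each bad vertex $v$ a new leaf with decoration $-N_v$. Here $N_v\equiv\omega_v\pmod2$, and $N_v$ is large enough that $G'$ is negative definite. Then $\omega$ is also a Wu vector for $G'$. The corresponding lattice is $X\times\Z^\cB$, with weight function
\[
\hh'(x,t)=\hh(x)+\sum_{v\in\cB}\bigl(x_vt_v-N_vt_v^2/2\bigr).
\]
Let $T\geq1$ bound the change of $h$ along the edges of $\bar B$. Choose a large box $B'$ for $G'$ containing $B\times[-T,T]^\cB$. None of this depends on $r$, so we may assume that $r-1\geq\st(B')$.

Choose $m\geq\st(B')$. Let $L'\subset Y'=Y(G')$ consist of $L$ together with $2m$ meridians $K_k$ of each new leaf, and write $t_k=t_v$ if $K_k$ belongs to the leaf at $v$. Let $\varphi'$ be the product of $\varphi$ with a half twist along each $K_k$, and put $f'=\varphi'_*\eta$. Define $E^\infty$ in the same way as $\cC^\infty$, but for $(Y',L')$ and with $s_k=0$.

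A \emph{state} $p=(\Box,(a_k,b_k)_k)$ consists of a cube of $\bar B$ and a pair of integers for each $k$, subject to one condition. For each $v$ there must be an interval $[\tau_v,\tau_v+1]\subseteq[-T,T]$ containing the differences $b_k-a_k$ for all the meridians of the leaf at $v$. A state determines a subcomplex $E_p\subset E^\infty$, in which the parameters of $L$ are those of $C(\Box)$. The map $f'$ takes $E_p$ to $E_{Jp}$, where $Jp=(-\Box,(b_k,a_k)_k)$. By \eqref{eq:carriers}, the complex $E_p$ is modeled by the weight function
\[
g_p=\hh'-r\dist(\cdot,\Box)+\sum_k\min\{a_k+t_k/2,\ b_k-t_k/2\}.
\]
The $k$th summand has its corner at $t_k=b_k-a_k$.

\begin{lemma}\label{lem:tower}
The homology of $E_p$ is a single tower $\F[U]$, generated by a lattice point at which $g_p$ is maximal. Such a point can be found with $x$ lying over $\Box$ and with $t_v\in[\tau_v,\tau_v+1]$ for all $v$.
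\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shrink}, we may restrict to the part of $B'$ lying over $\Box\times\prod[\tau_v,\tau_v+1]$. There the slope of $g_p$ in the direction $t_v$ is $x_v$ plus a constant. It takes at most two consecutive integer values, so it does not change sign, and we can shrink to a single value of $t$. What remains is the weight function $\hh+\ell$ plus a constant, over $\Box$, in a large box for $G$. Now apply Lemma~\ref{lem:reduce}(a).
\end{proof}

Call $\max g_p$ the \emph{level} of $p$. Let $\Gamma'$ be the graph whose vertices are the states of level $n$. Two states are adjacent if they differ by passing to a face of $\Box$, or by changing a single $a_k$ or $b_k$ by one. This is a tight graph. It contains $\Gamma$, through the map $\Box\mapsto(\Box,0)$.

\begin{lemma}\label{lem:cobordism}
For every $J$-invariant cycle $\gamma$ in $\Gamma$, we have $c_f(\gamma)=c_{f'}(\gamma)$.
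\end{lemma}

\begin{proof}
Let $M$ be the two-handle cobordism from $Y$ to $Y'$. Let $\Sigma$ be the union of $L\times[0,1]$ with parallel copies of the cocores, bounded by the $K_k$. Let $D'$ be the sum of the dual vectors for $L'$. It restricts to $\PD[\Sigma]$ on $M$. The characteristic vectors $2(x,0)+D'$ with $x\in X$ all restrict to one $\spinc$ structure $\mathfrak u$ on $M$, and $\bar{\mathfrak u}+\PD[\Sigma]=\mathfrak u$. Put $F=F_{M,\Sigma,\mathfrak u}$.

The diffeomorphisms $\varphi$ and $\varphi'$ extend over $M$, by taking the product with $[0,1]$ and rotating each cocore disk through the angle $\pi$. The extension takes the opposite decoration of $\Sigma$ to the original one. Hence $f'F\simeq Ff$ by (F4), through a homotopy that interchanges the variables in the same way as $f$.

By (F4), the map $F$ preserves the Alexander gradings. It shifts $\gr_w$ by the difference between the gradings of the lattice points $(x,0)$ and $x$. So it preserves our normalized degrees, and it takes $C(\Box)$ into $E_{(\Box,0)}$. Since $M$ is negative definite with $b_1=0$, the map $F\colon\cC^\infty\to E^\infty$ is a quasi-isomorphism, by (F4) and \cite[Section 9]{OS}. The lemma follows from the naturality of \eqref{eq:ext}.
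\end{proof}

\begin{lemma}\label{lem:path}
Every lattice point $x\in P_n$ is joined in $\Gamma'$ to a $J$-invariant state $(\Box_0,(a_k,a_k)_k)$ with $\sum_ka_k=n$.
\end{lemma}

\begin{proof}
Say that a state is \emph{centered at} $(x,t)$ if its cube is the point $x$ and $b_k-a_k=t_k$ for all $k$. Its level is then
\begin{equation}\label{eq:level}
h(x)+\sum_v\bigl(x_vt_v-N_vt_v^2/2\bigr)+\sum_k(a_k+b_k)/2.
\end{equation}
We start from the state $(x,0)$, which is centered at $(x,0)$, and use two moves that preserve the level.

The first move replaces $t_v$ by $t_v+1$, within $[-T,T]$. Let $\delta$ be the slope of $\hh'$ along this step, so that $|\delta|\leq m$. Raise $b_k$ by one for $m-\delta$ of the meridians of this leaf, one at a time. The weight at $t_v$ does not change, and the slope of $g_p$ on $[t_v,t_v+1]$ rises from $\delta-m$ to $0$. Then lower $a_k$ by one for the other $m+\delta$ meridians, one at a time. The weight at $t_v+1$ does not change, and the slope stays nonnegative. By Lemma~\ref{lem:tower} the level is constant throughout, and the final state is centered with $t_v$ increased by one. Symmetrically, we can decrease $t_v$.

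The second move replaces $x$ by a neighbor $x\pm v$ in $\bar B$. Using the first move, arrange that $h(x\pm v)\pm t_v=h(x)$. Then \eqref{eq:level} has the same value at both ends of the edge. So we can pass through the state whose cube is that edge.

With these moves we reach a state centered at $(x',0)$, where $x'$ is a vertex of $\Box_0$. It has $a_k=b_k$ for all $k$. By Lemma~\ref{lem:reduce}(c) and \eqref{eq:level}, its level is $\sum a_k$, and the level does not change when we enlarge $x'$ to $\Box_0$.
\end{proof}

\subsection{The square of conjugation}
For a $1$-chain $\rho$ in $\Gamma'$, let $\int_\rho b_k\,da_k\in\F$ be the sum of the values of $b_k$ over those edges of $\rho$ along which $a_k$ changes.

\begin{lemma}\label{lem:area}
For every cycle $\gamma'$ in $\Gamma'$, we have
\[
\hat\gamma'+(f')^2\hat\gamma'=\sum_k\int_{\gamma'}b_k\,da_k.
\]
\end{lemma}

\begin{proof}
By (F1), the map $(f')^2$ is homotopic to $(\varphi')^2_*$. This is the product of the full twists of the pairs $(K_i,K_{i'})$ around each other and the full twists along the $K_k$ and along $O$. Each factor preserves every $E_p$. It acts trivially on both ends of \eqref{eq:ext}, so it differs from the identity by a homomorphism $H_1(\Gamma')\to\F$. These homomorphisms add under composition.

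Consider first the twist of a pair $(K_i,K_{i'})$. Enlarge every $E_p$ by setting $b_i=a_{i'}=\infty$. Since $r-1\geq\st(B')$, the enlarged complexes are still tight, and $\widehat H(\Gamma')$ is unchanged. They are defined in terms of the link with $K_i$ and $K_{i'}$ deleted, and with free basepoints $w_i$ and $z_{i'}$. Untwisting $D^2$ moves these two points around a loop of configurations in a ball. The ordered configuration space of two points in a $3$-ball is simply connected. So the twist is isotopic to the identity relative to the remaining link and the basepoints, and it contributes zero.

Now consider the twist $1+\Phi\Psi$ along $K_k$, and drop $k$ from the notation. Let $I$ and $I'$ be the $\F$-linear operators that multiply a monomial by its exponent of $W$ and of $Z$, respectively. Then $[\partial,I]=W\Phi$, $[\partial,I']=Z\Psi$ and $[\partial,\Psi]=0$. Hence the operator
\[
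H_a=W^{-1}(I+a)\Psi
\]
satisfies $[\partial,H_a]=\Phi\Psi$. It preserves $E_p$ when $a=a(p)$, because $I+a$ kills the monomials in which $W$ has exponent $-a$.

Represent $\hat\gamma'$ by $(\xi_e,\beta_p,\zeta)$, where $\xi_e$ generates $H_{2n}(E_e)$ for $e$ in $\gamma'$, and $\xi_e=0$ otherwise. Let $a(e)$ and $b(e)$ be the parameters of $E_e$. Apply $\Phi\Psi$ and add the boundary of $(H_{a(e)}\xi_e,H_{a(p)}\beta_p,H_0\zeta)$. The result is
\[
\Bigl(0,\ \ \sum_{e\ni p}\bigl(a(p)+a(e)\bigr)W^{-1}\Psi\xi_e,\ \ \sum_pa(p)W^{-1}\Psi\beta_p\Bigr).
\]
Only the edges along which $a$ changes contribute to the middle term, and they do so at their larger end $p$. Call them $a$-edges. We have $W^{-1}\Psi=(WZ)^{-1}[\partial,I']$. So the contribution of an $a$-edge is the boundary of $(WZ)^{-1}(I'+b(e))\xi_e$, and this element lies in $E_p$. After cancelling these contributions, we are left with the following cycle in $E^\infty$:
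\[
(WZ)^{-1}\Bigl(\sum_{a\text{-edges}}(I'+b(e))\xi_e+\sum_pa(p)[\partial,I']\beta_p\Bigr).
\]
Modulo boundaries, the second sum equals $\sum_pa(p)I'\partial\beta_p=\sum_{a\text{-edges}}I'\xi_e$. Hence the cycle is homologous to $\sum_{a\text{-edges}}b(e)(WZ)^{-1}\xi_e$. For $e$ in $\gamma'$, the cycle $(WZ)^{-1}\xi_e$ generates $H_{2n+2}(E^\infty)$. So this twist contributes $\int_{\gamma'}b\,da$.

The same computation applies to $O$. Its parameters are constant, so it contributes zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(b)]
Let $\rho_i$ be a path in $\Gamma'$ from $x_i$ to a $J$-invariant state, as in Lemma~\ref{lem:path}. Then
\[
\gamma'=\lambda+\sum_{i=1}^p(\rho_i+J\rho_i)
\]
is a cycle, and $\gamma'+J\gamma'=\lambda+J\lambda$. By Lemmas~\ref{lem:ctheta}, \ref{lem:cobordism} and~\ref{lem:area}, together with \eqref{eq:square}, we have
\[
\theta(\lambda+J\lambda)=\sum_k\int_{\gamma'}b_k\,da_k.
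\]
The parameters are constant on $\lambda$. Since $J$ exchanges $a_k$ and $b_k$, the chain $\rho_i+J\rho_i$ contributes
\[
\sum_k\int_{\rho_i}(b_k\,da_k+a_k\,db_k).
\]
This is the change of $\sum_ka_kb_k$ along $\rho_i$. That quantity starts at $0$ and ends at $\sum_ka_k^2\equiv\sum_ka_k=n$. Summing over $i$ gives $np$.
\end{proof}

\section{Graphs with at most three bad vertices}\label{sec:three}

We first classify local maps in low dimensions, and then study the topology of the plateau.

\begin{lemma}\label{lem:classify}
Suppose that $\nu\leq3$. Every $\theta\in H^1(P)$ is the class of a local map $\iota_\theta$, which is unique up to homotopy. For any $\alpha\in H^1(P)$, the pairs $(\CL,\iota_\theta)$ and $(\CL,\iota_{\theta+\alpha+J\alpha})$ are equivalent.
\end{lemma}

\begin{proof}
A local map can be written as $J(1+\Delta')$, where $\Delta'$ is a chain map that is carried by the subcomplexes $\CL(\Box)$ and lowers dimension by two. If $h(\Box)=n$, then $\Delta'(\Box)$ is a chain in $S_{n+1}\cap\Box$. By Lemma~\ref{lem:reduce}, this set is acyclic unless $\Box\subseteq P$, in which case it is empty.

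Represent $\theta$ by a $2$-cocycle $\kappa$ that vanishes on $P$. For a square of weight $n$, let $\Delta'(\Box)$ be $\kappa(\Box)$ times a vertex of $S_{n+1}\cap\Box$. For a $3$-cube of weight $n$, the $0$-chain $\Delta'(\partial\Box)$ has an even number of points. So it bounds a chain in $S_{n+1}\cap\Box$, which we take as $\Delta'(\Box)$. This proves existence.

For uniqueness, suppose that the cocycle of $\Delta'$ is $\delta\beta$, where $\beta$ vanishes on $P$. We construct a null-homotopy $H$. Let $H$ be zero on vertices. For an edge $e$, let $H(e)$ be $\beta(e)$ times its higher endpoint. For a square, and then for a $3$-cube, of weight $n$, the chain $\Delta'(\Box)+H(\partial\Box)$ is a reduced cycle in $S_{n+1}\cap\Box$. Let $H(\Box)$ be a chain there that it bounds.

Finally, let $J(1+\Delta'')$ have class $\alpha$. Any product of two maps that lower dimension by two is zero. So $1+\Delta''$ is its own inverse, and conjugating by it changes $\Delta'$ into $\Delta'+\Delta''+J\Delta''J$. This adds $\alpha+J\alpha$ to the class.
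\end{proof}

\begin{lemma}\label{lem:plateau}
If $\nu\geq2$, then $H_{\nu-1}(P)=0$.
\end{lemma}

\begin{proof}
A $(\nu-1)$-cycle $z$ in $P$ is the boundary of a unique $\nu$-chain $R$. Let $e$ be an edge of a cube $\Box$ of $R$, and choose a coordinate direction $u$ different from that of $e$. Consider the maximal column of cubes of $R$ through $\Box$ in the direction $u$. Its two ends are faces belonging to $z$. They contain translates $e+ku$ and $e-lu$ of $e$, with $k,l\geq0$, and $h$ is constant on both of these edges. By \eqref{eq:super}, the slope of $h$ along $e+ju$ is nondecreasing in $j$. So $h$ is constant on $e$. Hence $R$ lies in $P$.
\end{proof}

\begin{lemma}\label{lem:invariant}
If $\nu=3$, then every $J$-invariant class in $H_1(P_n)$ is represented by a cycle $\lambda+J\lambda$, with $\lambda$ as in Theorem~\ref{thm:local}(b).
\end{lemma}

\begin{proof}
Work in $C_*(P_n)$ if $n\neq0$, and in $C_*(P_0,\Box_0)$ if $n=0$. In both cases this is a complex of free $\F[\Z/2]$-modules with first homology $H_1(P_n)$. It has no homology in degrees two and higher, by Lemma~\ref{lem:plateau}.

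Let $\gamma$ be a cycle with $(1+J)\gamma=\partial\sigma$. Then $(1+J)\sigma=\partial R$ for a $3$-chain $R$. The $3$-cycle $(1+J)R$ is zero, so $R=(1+J)R'$. Then $\sigma+\partial R'$ is invariant, so it equals $(1+J)\sigma'$. In turn $\gamma+\partial\sigma'$ is invariant, so it equals $(1+J)\lambda$. Finally $\partial\lambda$ is invariant, so it has the form $\sum(x_i+Jx_i)$.

When $n=0$, the last equality holds up to an even number of vertices of $\Box_0$. We remove these by adding to $\lambda$ a chain in $\Box_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:local}(a), it suffices to identify $(\CL,\iota_G)$. If $\nu=1$ there are no squares, so $\iota_G=J$. If $\nu=2$, then $H^1(P)=0$ by Lemma~\ref{lem:plateau}, so $\iota_G\simeq J$ by Lemma~\ref{lem:classify}.

Let $\nu=3$. The class of $\iota_G$ satisfies \eqref{eq:parity}. By Lemma~\ref{lem:invariant}, any other solution of \eqref{eq:parity} differs from it by a class that vanishes on the kernel of $1+J$ on $H_1(P)$. Such a class has the form $\alpha+J\alpha$. Lemma~\ref{lem:classify} completes the proof.
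\end{proof}

\section{Applications}\label{sec:app}

\subsection{Involutive correction terms}
A cycle of degree $2n$ in $\CL$ has the form $z=\sum_jz_{2j}$, where $z_{2j}$ is a $2j$-cycle in $S_{n-j}$ and $2j\leq\nu-1$. It is non-torsion if and only if the number $\varepsilon(z)\in\F$ of its vertices is odd. Since $\iota_G$ is a homotopy equivalence, we have $\varepsilon(\iota_Gz)=\varepsilon(z)$ for every cycle $z$. For a union $A$ of components of a superlevel set, let $\varepsilon_A$ count the vertices lying in $A$.

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
A point in an invariant component of $S_{n_0}$ gives an invariant non-torsion class of degree $2n_0$. This proves the lower bound.

For the upper bound, let $z$ be a non-torsion cycle of degree $2n$, and suppose that $l=n-\lfloor(\nu-1)/2\rfloor$ is greater than $n_0$. Write $S_l=A\sqcup JA$, and split $z=z'+z''$ accordingly. The functional $\varepsilon_A$ vanishes on boundaries of degree $2n$. By locality, $\iota_Gz'$ is supported in $JA$ and $\iota_Gz''$ is supported in $A$. Hence
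\[
\varepsilon_A(z+\iota_Gz)=\varepsilon(z')+\varepsilon(z'')=1,
\]
and $[z]$ is not invariant. This proves the upper bound, and with it the formula for $\dl$ when $\nu\leq2$.

Now let $\nu=3$. We must decide whether there is an invariant non-torsion class $[z_0+z_2]$ in degree $2n_0+2$. Write $S_{n_0+1}=A\sqcup JA$. Invariance means that $[z_2]\in H_2(S_{n_0})$ is fixed by $J$, and that
\begin{equation}\label{eq:inv}
(1+J)[z_0]=[\Delta z_2]\quad\text{in }H_0(S_{n_0+1}).
\end{equation}
Suppose that $[z_2]$ is fixed by $J$. Since $\iota_*^2=1$, the class $[\Delta z_2]$ is also fixed by $J$. So \eqref{eq:inv} has a solution with $\varepsilon(z_0)=1$ exactly when $\varepsilon_A(\Delta z_2)=1$.

Every class in $H_2(S_{n_0})$ is represented by $\partial R$ for a unique chain $R$ of $3$-cubes not contained in $S_{n_0}$. We may therefore assume that $z_2=\partial R$ with $R$ invariant. No square of $z_2$ is then fixed by $J$. By Lemma~\ref{lem:reduce}(b), no cube meets both $A$ and $JA$. So we can write $z_2=D+JD$, where $D$ consists of the squares of $z_2$ that meet $JA$, together with one from each pair of squares of $z_2$ in $P_{n_0}$. The cycle $\gamma=\partial D=J\partial D$ meets neither $A$ nor $JA$, so it lies in $P_{n_0}$. By locality,
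\[
\varepsilon_A(\Delta z_2)=\kappa(D)=\theta(\gamma).
\]

If $n_0=0$, this vanishes by Lemma~\ref{lem:invariant} and \eqref{eq:parity}. If $n_0>0$, then $J$ acts freely on $S_{n_0}$. We can write $\gamma=\lambda+J\lambda$, where $\partial\lambda$ consists of $p$ antipodal pairs, and then $\theta(\gamma)=n_0p$. The sequence $z_2$, $\gamma$, $\partial\lambda$ computes $p$ modulo $2$ as the value of $w_1^2$ on the quotient cycle $z_2/J$ in $(\R^3-0)/J\simeq\R P^2$. Thus $p$ is odd exactly when $z_2$ is nonzero in $H_2(\R^3-0)$.

An invariant cycle with this property exists if and only if $S_{n_0}$ separates the origin from infinity. Indeed, in that case we can take $R$ to be the closure of the complementary component containing the origin. This proves the formula for $\dl$.

It remains to compute $\du$ for $\nu\leq3$. Let $n_1=\max h$. By \eqref{eq:super}, the vertices of $S_{n_1}$ are closed under $\vee$ and $\wedge$. Hence these operations define continuous maps $Z\times Z\to Z$ for each component $Z$ of $S_{n_1}$. Letting $y$ run along a path from the least point of $Z$ to the greatest, the maps $x\mapsto x\vee y$ contract $Z$. So $H_1(S_{n_1})=0$. Also $H_3(S_n)=0$ for all $n$. It follows that $\HF$ vanishes in odd degrees greater than $2n_1$. Every class of $\HFI$ in even degree greater than $2n_1$ therefore has the form $Qy$, where $y$ is a cycle of that degree. Such a cycle is torsion. Hence $\du\leq d$, and so $\du=d$.
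\end{proof}

\subsection{Failure of the reflection formula}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The manifold $Y$ is plumbed along the following negative definite tree with ten vertices. A central vertex with decoration $-19$ is joined to three vertices with decoration $-1$. Each of these is also joined to two leaves, with decorations $-2$ and $-3$. The three $(-1)$-vertices form a bad set. The Wu vector is supported on the other seven vertices, so $\omega^2=-34$ and $\bar\mu=3$.

For $t\in\Z$, put
\[
\phi_m(t)=\max_{y\in\Z+1/2}\Bigl(ty-\frac m2\Bigl(y^2-\frac14\Bigr)\Bigr).
\]
Then $\phi_m(t)=|t|/2$ for $|t|\leq m$, and $\phi_m(t)\leq t^2/(2m)+m/8$ for all $t$. Maximizing $\hh$ over the seven good coordinates gives
\[
h(x_1,x_2,x_3)=\sum_{i=1}^3q(x_i)+\phi_{19}(x_1+x_2+x_3),\qquad q(t)=-\frac{t^2}2+\phi_2(t)+\phi_3(t).
\]
The function $q$ takes values in $\frac12\Z$ and satisfies $q(t)\leq5/8-t^2/12$. Hence $q\leq1/2$.

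On the cube $[-1,1]^3$ we have
\[
h(x)=\tfrac12\bigl(|x_1|+|x_2|+|x_3|+|x_1+x_2+x_3|\bigr).
\]
So $S_1$ contains the boundary of this cube, but not the origin. On the other hand, an invariant component of any $S_n$ contains an edge path from some $x$ to $-x$. This path passes through a vertex with $x_1+x_2+x_3=0$, where $h\leq3/2$. Thus $n_0=1$ and $\epsilon=1$, and Theorem~\ref{thm:ds} gives $\dl(Y)=-6+2+2=-2$.

The reflection $J$ preserves the dimension of cubes. So a $J$-invariant non-torsion class of degree $2n$ exists only when $S_n$ has an invariant component. Hence $(\CL,J)$ has $\dl=-6+2n_0=-4$. The last assertion follows because $\dl$ depends only on the graded module $\HF$ and the action of the involution on it.
\end{proof}

\end{document}
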